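\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the low Mach number limit\\ on thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
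Caggio, Donatelli, Ne\v casov\'a and Sun proved that compressible viscous flows in a shrinking layer, with ill-prepared data of bounded mean energy, converge in the low Mach number limit to a planar Navier--Stokes flow, or to a planar Euler flow when the viscosity also vanishes. We give short proofs of both theorems. Each rests on testing the weak formulation with a solution of the linear acoustic system, and the only decay estimate needed follows from the Riemann--Lebesgue lemma.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This note concerns a viscous barotropic gas between two parallel plates, when both the Mach number $\ep$ and the distance $\delta$ between the plates are small. In $\Omega_\delta=\R^2\times(0,\delta)$, the density and the velocity solve
\begin{gather}
\partial_t\vr_\ep+\dv(\vr_\ep\bu_\ep)=0,\label{cont}\\
\partial_t(\vr_\ep\bu_\ep)+\dv(\vr_\ep\bu_\ep\otimes\bu_\ep)+\ep^{-2}\nabla p(\vr_\ep)=\mu\dv\bS(\nabla\bu_\ep),\label{mom}
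\end{gather}
where
\[
\bS(\nabla\bu)=\nabla\bu+\nabla\bu^{T}-\tfrac23(\dv\bu)\,\mathbb I,\qquad p(\vr)=A\vr^\gamma,\quad A>0,\quad\gamma>\tfrac32 .
\]
The gas slips freely along the plates, is at rest with unit density at infinity, and starts from ill-prepared data:
\begin{equation}\label{data}
\begin{gathered}
\bu_\ep\cdot\mathbf n=0,\quad[\bS(\nabla\bu_\ep)\mathbf n]_{\tan}=0\quad\text{on }\partial\Omega_\delta,\\
\vr_\ep(0)=\vr_{0,\ep}=1+\ep\vr^{(1)}_{0,\ep},\qquad\bu_\ep(0)=\bu_{0,\ep}.
\end{gathered}
\end{equation}
Write $x_h=(x_1,x_2)$, $\bu_h=(u_1,u_2)$ and $\ov f=\delta^{-1}\int_0^\delta f\,dx_3$. As $\ep\to0$ and $\delta=\delta(\ep)\to0$, the mean velocity is expected to approach a solution of
\begin{equation}\label{target}
\partial_t\bv+(\bv\cdot\nabla)\bv+\nabla\pi=\mu\Delta\bv,\qquad\dv\bv=0\qquad\text{in }\R^2,
\end{equation}
with $\mu=0$ if the viscosity $\mu=\mu(\ep)$ tends to zero as well. Both limits were justified by Caggio, Donatelli, Ne\v casov\'a and Sun \cite{CDNS}. Our aim is a simpler proof of their two theorems.

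The incompressible limit of weak solutions goes back to Lions and Masmoudi \cite{LM}, and its inviscid version to Masmoudi \cite{M}. For thin domains see \cite{RS,MN}. Dispersion of sound was exploited by Ukai \cite{U}, and through Strichartz estimates by Desjardins and Grenier \cite{DG}. Feireisl, Gallagher and Novotn\'y \cite{FGN} obtained compactness in a slab from the RAGE theorem instead. The proofs in \cite{CDNS} combine Strichartz estimates with separate compactness arguments for the solenoidal and gradient parts of the momentum, and with the relative energy inequality of \cite{FJN}. The later inviscid limits \cite{CDNT,TWZ} likewise use that type of inequality with quantitative dispersive bounds.

The obstacle in both limits is a sound wave with energy of order one and frequency of order $1/\ep$. We put this wave into the test function, where it is smooth and explicit. For fixed viscosity, a forced acoustic wave used as a test function gives compactness in time of the whole momentum at once (Lemma~\ref{time}). The solution is never decomposed, regularized or truncated in frequency. For vanishing viscosity, we expand the square of an $L^2$ distance to the sum of the Euler flow and a free acoustic wave. The singular terms then cancel exactly, and three short estimates remain. Both arguments need only that smooth acoustic waves decay uniformly, at no particular rate (Lemma~\ref{decay}). Strichartz estimates, the RAGE theorem and the general relative energy inequality are not used.

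Several ingredients are borrowed. Writing the equations as a forced acoustic system is Lighthill's idea \cite{Li}. The square-root variables and the modulated energy with an acoustic corrector come from Masmoudi \cite{M}. Lemma~\ref{decay} is a qualitative form of the classical decay used in \cite{U}. Lemma~\ref{time} combines the method of oscillating test functions with the $TT^*$ computation familiar from the Strichartz and RAGE theorems; its closest relative is \cite[Section 4]{FGN}.

We use the following notation. The layer carries the measure $dx/\delta$, with $L^p$ norms $\|\cdot\|_p$ and pairing $\ip{\cdot}{\cdot}$. Functions on $\R^2$ are viewed as functions on $\Omega_\delta$ independent of $x_3$, and planar vectors are given third component zero. This preserves $L^p$ norms, and $f\mapsto\ov f$ is a contraction in each $L^p$. We put $H^k=W^{k,2}(\R^2)$, normed by $\|(1-\Delta)^{k/2}\cdot\|_2$, and write $\bH$ for the Helmholtz projection onto solenoidal fields in $\R^2$. The time $T>0$ is arbitrary, $\ep,\delta\le1$, and constants $C$ do not depend on $\ep$ or $\delta$.

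\subsection{Weak solutions of the compressible system}

Let $a=\sqrt{p'(1)}$. The potential energy density and the mean initial energy are
\[
E(\vr)=\frac{p(\vr)-p(1)-a^2(\vr-1)}{\gamma-1},\qquad
e_\ep=\Big\|\tfrac12\vr_{0,\ep}|\bu_{0,\ep}|^2+\ep^{-2}E(\vr_{0,\ep})\Big\|_1 .
\]

\begin{defn}\label{weak}
A weak solution of \eqref{cont}--\eqref{data} is a pair $\vr\ge0$, $\bu\in L^2(0,T;W^{1,2}(\Omega_\delta))$, with $u_3=0$ on $\partial\Omega_\delta$, that has the following properties.
\begin{itemize}
\item The functions $\vr-1$ and $\vr\bu$ are weakly continuous on $[0,T]$ with values in $L^2+L^\gamma$ and $L^2+L^{2\gamma/(\gamma+1)}$ respectively, and take the initial values given by \eqref{data}.
\item For all $\tau\in[0,T]$ and all $\psi,\bw\in C_c^\infty([0,T]\times\ov{\Omega_\delta})$ with $w_3=0$ on $\partial\Omega_\delta$,
\begin{align}
\big[\ip{\vr}{\psi}\big]_0^\tau&=\int_0^\tau\ip{\vr}{\partial_t\psi}+\ip{\vr\bu}{\nabla\psi}\,dt,\label{wc}\\
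\big[\ip{\vr\bu}{\bw}\big]_0^\tau&=\int_0^\tau\ip{\vr\bu}{\partial_t\bw}+\Big\langle\vr\bu\otimes\bu+\frac{p(\vr)}{\ep^2}\mathbb I-\mu\bS(\nabla\bu),\nabla\bw\Big\rangle\,dt.\label{wm}
\end{align}
\item For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{ei}
\Big\|\tfrac12\vr|\bu|^2+\ep^{-2}E(\vr)\Big\|_1(\tau)+\mu\int_0^\tau\ip{\bS(\nabla\bu)}{\nabla\bu}\,dt\le e_\ep .
\end{equation}
\end{itemize}
\end{defn}

\subsection{Main results}

We take for granted the classical theory of the limit equations, see \cite{L,MB}.

\begin{thm}\label{classical}
Let $\bv_0\in L^2(\R^2;\R^2)$ be solenoidal.

\textup{(a)} For $\mu>0$ there is exactly one solenoidal $\bv\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ such that
\begin{equation}\label{wns}
\ip{\bv_0}{\bw(0)}+\int_0^T\ip{\bv}{\partial_t\bw}+\ip{\bv\otimes\bv-\mu\nabla\bv}{\nabla\bw}\,dt=0
\end{equation}
for all solenoidal $\bw\in C_c^\infty([0,T)\times\R^2;\R^2)$.

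\textup{(b)} If $\bv_0\in H^3$, then \eqref{target} with $\mu=0$ and $\bv(0)=\bv_0$ has a unique solution with $\bv,\pi\in C([0,T];H^3)\cap C^1([0,T];H^2)$. It conserves $\|\bv(t)\|_2$.
\end{thm}

In the next two theorems $(\vr_\ep,\bu_\ep)$ is any family of weak solutions, $\delta\to0$ as $\ep\to0$, and
\begin{equation}\label{init}
\sup_\ep e_\ep<\infty,\qquad\ov{\vr_{0,\ep}\bu_{0,\ep,h}}\to\bu_{0,h}\ \text{ in }\mathcal D'(\R^2),\qquad\bu_{0,h}\in L^2(\R^2;\R^2).
\end{equation}
We put $\bv_0=\bH\bu_{0,h}$.

\begin{thm}[Viscous limit]\label{mainns}
Let $\mu>0$ be fixed, and let $\bv$ be given by Theorem~\textup{\ref{classical}(a)}. Then
\begin{equation}\label{rho}
\ov{\vr_\ep}-1\to0\quad\text{in }L^\infty(0,T;L^2(\R^2)+L^\gamma(\R^2)),
\end{equation}
and $\ov{\bu_\ep}\to(\bv,0)$ in $L^2(0,T;L^2_{loc}(\R^2))$.
\end{thm}

\begin{thm}[Inviscid limit]\label{maineuler}
Let $\mu\to0$ as $\ep\to0$, let $\bv_0\in H^3$, and let $\bv$ be given by Theorem~\textup{\ref{classical}(b)}. Suppose that, for some $\vr_0^{(1)}\in L^2(\R^2)$,
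\begin{equation}\label{init2}
\ov{\vr^{(1)}_{0,\ep}}\to\vr_0^{(1)}\ \text{ in }\mathcal D'(\R^2),\qquad e_\ep\to\tfrac12a^2\|\vr_0^{(1)}\|_2^2+\tfrac12\|\bu_{0,h}\|_2^2 .
\end{equation}
Then \eqref{rho} holds, and $\ov{\sqrt{\vr_\ep}\,\bu_\ep}\to(\bv,0)$ in $L^2(0,T;L^2_{loc}(\R^2))$.
\end{thm}

\begin{rem}[The hypotheses of \cite{CDNS}]\label{hyp}
The conclusions above are those of \cite[Theorems 1.4 and 1.6]{CDNS}, where the hypotheses are written in terms of averages. The first theorem there assumes convergence of the mean initial momentum, with $\ov{|\bu_{0,\ep}|^2}$ bounded in $L^1$ and $\ov{|\vr^{(1)}_{0,\ep}|^2}$ bounded in $L^1\cap L^\infty$. The second assumes
\begin{equation}\label{theirs}
\|\vr^{(1)}_{0,\ep}-\vr_0^{(1)}\|_2+\|\bu_{0,\ep}-(\bu_{0,h},0)\|_2\to0 .
\end{equation}
The proofs also use that $e_\ep$ is bounded \cite[Section 2]{CDNS} and, for the second theorem, that $\vr_{0,\ep}\le M$ pointwise \cite[Section 6.1]{CDNS}. These conditions have to be read into the statements, since the averages do not control them. For example, let $\vr^{(1)}_{0,\ep}$ and the first component of $\bu_{0,\ep}$ equal $\ep^{-4}$ on $(0,1)^2\times(0,\ep^{10}\delta)$, with everything else zero. The written hypotheses hold, but $e_\ep\ge1/(2\ep)$. Neither the argument of \cite{CDNS} nor ours applies to such data.

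Read in this way, both theorems are special cases of ours. The first plainly satisfies \eqref{init}. For the second, note that $b(\vr)=E(\vr)/(\vr-1)^2$ is continuous on $[0,M]$, that $b(1)=a^2/2$, and that
\[
e_\ep=\tfrac12\ip{\vr_{0,\ep}\bu_{0,\ep}}{\bu_{0,\ep}}+\ip{b(\vr_{0,\ep})\vr^{(1)}_{0,\ep}}{\vr^{(1)}_{0,\ep}} .
\]
Rescale $x_3$ to $(0,1)$. By \eqref{theirs}, $\vr^{(1)}_{0,\ep}$ and $\bu_{0,\ep}$ converge in $L^2$, and $\vr_{0,\ep}\to1$ boundedly in measure. Dominated convergence gives \eqref{init} and \eqref{init2}.
\end{rem}

\section{Uniform bounds}

From now on we assume \eqref{init} and drop the index $\ep$ from the solution. Put $\bz=\sqrt\vr\,\bu$ and $\beta(\vr)=\operatorname{sgn}(\vr-1)\sqrt{2E(\vr)}$, and define
\[
Y=\Big(a\frac{\vr-1}{\ep},\,\vr\bu\Big),\qquad Z=\Big(\frac{\beta(\vr)}{\ep},\,\bz\Big),\qquad F=\bz\otimes\bz+(\gamma-1)\frac{E(\vr)}{\ep^2}\,\mathbb I .
\]
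The equations are written in terms of $Y$, while the energy is $\frac12\|Z\|_2^2$. The next lemma lets us pass from one to the other.

\begin{lem}\label{bounds}
For $t=0$ and for a.e.\ $t\in(0,T)$,
\begin{gather}
\tfrac12\|Z(t)\|_2^2+\mu\int_0^t\|\nabla\bu\|_2^2\,ds\le e_\ep=\tfrac12\|Z(0)\|_2^2,\label{b1}\\
\|Y-Z\|_1\le C\ep,\qquad\|F\|_1\le C,\qquad\|\sqrt\vr-1\|_3\le C\ep^{2/3}.\label{b2}
\end{gather}
Moreover, \eqref{rho} holds.
\end{lem}

\begin{proof}
Extend $\bu_h$ evenly and $u_3$ oddly to a $W^{1,2}$ field that is $2\delta$-periodic in $x_3$. Two integrations by parts give $\ip{\nabla\bu^T}{\nabla\bu}=\|\dv\bu\|_2^2$. Hence $\ip{\bS(\nabla\bu)}{\nabla\bu}=\|\nabla\bu\|_2^2+\frac13\|\dv\bu\|_2^2$, and \eqref{b1} follows from \eqref{ei}. It bounds $\|F\|_1$ and gives $\|E(\vr)\|_1\le C\ep^2$.

The function $E$ is continuous on $[0,\infty)$ and positive except at $1$. It equals $\frac{a^2}2(\vr-1)^2+O(|\vr-1|^3)$ near $1$ and grows like $\vr^\gamma$. Therefore each of
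\[
|\beta(\vr)-a(\vr-1)|,\quad|\sqrt\vr-1|^2,\quad|\sqrt\vr-1|^3,\quad|\vr-1|^2\,1_{\vr\le2},\quad|\vr-1|^\gamma\,1_{\vr>2}
\]
is at most $CE(\vr)$, because each is locally bounded, $O((\vr-1)^2)$ near $1$, and $O(\vr^\gamma)$ at infinity. The first two give $\|Y-Z\|_1\le C\ep$, since $\vr\bu-\bz=(\sqrt\vr-1)\bz$. The third gives the $L^3$ bound, and the last two give \eqref{rho}.
\end{proof}

As $H^2\subset L^2\cap L^\infty$, it follows that
\begin{equation}\label{b3}
|\ip{Y(t)}{\phi}|\le C\|\phi\|_{H^2}\qquad\text{for }\phi\in H^2(\R^2;\R\times\R^2).
\end{equation}
By weak continuity this holds for every $t\in[0,T]$, the pairing being extended from $C_c^\infty$ by density.

\section{Energy and decay of acoustic waves}

For a scalar $\psi$ and a planar field $\bw$ on $\R^2$, let
\[
L(\psi,\bw)=a(\dv\bw,\nabla\psi).
\]
The symbol of $L$ is skew-Hermitian with eigenvalues $0$ and $\pm ia|\xi|$. Let $P_0(\xi)$ and $P_\pm(\xi)$ be its orthogonal eigenprojections. The acoustic group $U(s)=e^{-sL}$ is the Fourier multiplier
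\begin{equation}\label{symbol}
P_0(\xi)+e^{-ias|\xi|}P_+(\xi)+e^{ias|\xi|}P_-(\xi),
\end{equation}
so it is unitary on every $H^k$. The multiplier $P_0$ defines the orthogonal projection $P(\psi,\bw)=(0,\bH\bw)$, and $PU(s)=P$.

\begin{lem}\label{decay}
If $\phi\in H^2$, then $\|U(s)\phi-P\phi\|_\infty\to0$ as $|s|\to\infty$.
\end{lem}

\begin{proof}
We have $\hat\phi\in L^1(\R^2)$. By \eqref{symbol}, it suffices to show that for $g\in L^1(\R^2)$, $|s_n|\to\infty$ and arbitrary $x_n\in\R^2$, a subsequence of
\[
\int_{\R^2}e^{i(x_n\cdot\xi+s_n|\xi|)}g(\xi)\,d\xi=\int_{S^1}\Big(\int_0^\infty e^{ik(x_n\cdot\omega+s_n)}g(k\omega)\,k\,dk\Big)d\omega
\]
tends to zero. Choose the subsequence so that $(x_n,s_n)/|(x_n,s_n)|$ converges to a unit vector $(y,r)$. The equation $y\cdot\omega+r=0$ has at most two solutions $\omega\in S^1$, and $|x_n\cdot\omega+s_n|\to\infty$ for every other $\omega$. By the Riemann--Lebesgue lemma, the inner integral tends to zero for a.e.\ $\omega$. It is dominated by $\int_0^\infty|g(k\omega)|k\,dk\in L^1(S^1)$.
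\end{proof}

Call a function on $(0,T)\times\R^2$ \emph{admissible} if it belongs to $L^2(0,T;H^3)\cap W^{1,2}(0,T;H^2)$. Both theorems will be read off from the following identity.

\begin{lem}\label{identity}
For every admissible $\Phi=(\psi,\bw)$ and every $\tau\in[0,T]$,
\begin{equation}\label{id}
\big[\ip{Y}{\Phi}\big]_0^\tau=\int_0^\tau\ip{Y}{\partial_t\Phi+\ep^{-1}L\Phi}+\ip{F-\mu\bS(\nabla\bu)}{\nabla\bw}\,dt .
\end{equation}
\end{lem}

\begin{proof}
First let $\Phi\in C_c^\infty([0,T]\times\R^2)$. We may replace $\vr$ by $\vr-1$ in the two terms of \eqref{wc} without $\bu$. In \eqref{wm} we may replace $p(\vr)$ by $p(\vr)-p(1)=a^2(\vr-1)+(\gamma-1)E(\vr)$. Multiplying the first identity by $a/\ep$ and adding the second gives \eqref{id}. The general case follows by density, using \eqref{b3}, the embedding $W^{1,2}(0,T;H^2)\subset C([0,T];H^2)$, and the bound
\begin{equation}\label{force}
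|\ip{F-\mu\bS(\nabla\bu)}{\nabla\bw}|\le C(1+\mu\|\nabla\bu\|_2)\|\bw\|_{H^3}.\qedhere
\end{equation}
\end{proof}

The choice $\Phi=(\ep q,0)$, together with \eqref{b3}, shows that for an admissible scalar $q$
\begin{equation}\label{grad}
\Big|\int_0^\tau\ip{\vr\bu}{\nabla q}\,dt\Big|\le C(q)\,\ep\qquad(0\le\tau\le T).
\end{equation}

\section{The viscous limit}

In this section $\mu>0$ is fixed, and $\ep\to0$ along an arbitrary sequence. By \eqref{b1}, $\nabla\bu$ is bounded in $L^2(0,T;L^2)$.

\subsection{Compactness in time}

\begin{lem}\label{time}
Let $\phi\in C_c^\infty(\R^2;\R\times\R^2)$, and let $\sigma_\ep\to0$ weakly in $L^2(0,T)$. Then $\int_0^T\sigma_\ep\ip{Y}{\phi}\,dt\to0$.
\end{lem}

\begin{proof}
The function
\[
\Phi_\ep(t)=-\int_t^T\sigma_\ep(s)\,U\Big(\frac{t-s}\ep\Big)\phi\,ds
\]
is admissible, vanishes at $T$, and solves $\partial_t\Phi_\ep+\ep^{-1}L\Phi_\ep=\sigma_\ep\phi$. So \eqref{id}, \eqref{b3} and \eqref{force} give
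\begin{equation}\label{dual}
\Big|\int_0^T\sigma_\ep\ip{Y}{\phi}\,dt\Big|\le C\|\Phi_\ep(0)\|_{H^3}+C\|\Phi_\ep\|_{L^2(0,T;H^3)} .
\end{equation}
Let $K(s)=\ip{U(s)\phi}{(1-\Delta)^3\phi}$. By unitarity,
\[
\|\Phi_\ep(t)\|_{H^3}^2=\int_t^T\!\!\int_t^T\sigma_\ep(s)\sigma_\ep(s')\,K\Big(\frac{s'-s}\ep\Big)\,ds\,ds' .
\]
The function $K$ is bounded, and by Lemma~\ref{decay} it tends to $K_\infty=\ip{P\phi}{(1-\Delta)^3\phi}$ as $|s|\to\infty$. Hence $K((s'-s)/\ep)\to K_\infty$ in $L^2((0,T)^2)$, and
\[
\|\Phi_\ep(t)\|_{H^3}^2=K_\infty\Big(\int_t^T\sigma_\ep\,ds\Big)^2+o(1)\to0
\]
for each $t$. These norms are bounded uniformly in $t$ and $\ep$, so the right side of \eqref{dual} tends to zero.
\end{proof}

\subsection{Compactness of the velocity}

Sobolev's inequality on $\R^2\times(0,1)$, rescaled in $x_3$, gives $\|\bu\|_6\le C(\|\bu\|_2+\|\nabla\bu\|_2)$ with $C$ independent of $\delta\le1$. By \eqref{b2},
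\[
\|\bz-\bu\|_2\le\|\sqrt\vr-1\|_3\|\bu\|_6\le C\ep^{2/3}\big(\|\bz-\bu\|_2+\|\bz\|_2+\|\nabla\bu\|_2\big).
\]
For small $\ep$ the first term on the right is absorbed, so $\bz-\bu\to0$ in $L^2(0,T;L^2)$. Put $\bv_\ep=\ov{\bu_h}$. Since $u_3$ vanishes on the plates, Poincar\'e's inequalities in $x_3$ give $\|\bu-\bv_\ep\|_2\le\delta\|\partial_3\bu\|_2$. Thus
\begin{equation}\label{close}
\|\bz-\bv_\ep\|_2+\|\bu-\bv_\ep\|_2\to0\quad\text{in }L^2(0,T).
\end{equation}
In particular $\bv_\ep$ is bounded in $L^2(0,T;H^1)$, and a subsequence converges weakly there to some $\bv$. This is also the weak limit of $\ov{\bz_h}$, so $\bv\in L^\infty(0,T;L^2)$.

Fix $\bw\in C_c^\infty(\R^2;\R^2)$. The functions $\sigma_\ep=\ip{\bv_\ep-\bv}{\bw}$ tend to zero weakly in $L^2(0,T)$. By \eqref{b2} and \eqref{close},
\[
\sigma_\ep=\ip{Y}{(0,\bw)}-\ip{\bv}{\bw}+o(1)\quad\text{in }L^2(0,T).
\]
Multiply by $\sigma_\ep$ and integrate. Lemma~\ref{time} shows that $\sigma_\ep\to0$ strongly in $L^2(0,T)$.

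Now let $\chi\in C_c^\infty(\R^2)$ and $f_\ep=\chi(\bv_\ep-\bv)$. Apply the last statement with the real and imaginary parts of $\chi e^{-ix_h\cdot\xi}$ as components of $\bw$. It shows that $\|\hat f_\ep(\cdot,\xi)\|_{L^2(0,T)}\to0$ for each $\xi$. These norms are uniformly bounded by the Cauchy--Schwarz inequality. By Plancherel's theorem and the bound in $L^2(0,T;H^1)$,
\[
\int_0^T\|f_\ep\|_2^2\,dt\le C\int_{|\xi|\le R}\|\hat f_\ep(\cdot,\xi)\|^2_{L^2(0,T)}\,d\xi+CR^{-2}.
\]
Letting $\ep\to0$ and then $R\to\infty$, we obtain
\begin{equation}\label{strong}
\bv_\ep\to\bv\quad\text{in }L^2(0,T;L^2_{loc}(\R^2)).
\end{equation}

\subsection{Proof of Theorem \ref{mainns}}

By \eqref{b2}, \eqref{close} and \eqref{strong}, we have $\ov{\vr\bu}\to\bv$ and $\ov{\bz\otimes\bz}\to\bv\otimes\bv$ in $L^1(0,T;L^1_{loc})$. So \eqref{grad} gives $\dv\bv=0$.

Take $\Phi=(0,\bw)$ in \eqref{id}, with $\bw$ as in \eqref{wns} and $\tau=T$. Since $\bw$ is solenoidal and planar,
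\[
L\Phi=0,\qquad\ip{F}{\nabla\bw}=\ip{\bz\otimes\bz}{\nabla\bw},\qquad\ip{\bS(\nabla\bu)}{\nabla\bw}=\ip{\nabla\bv_\ep}{\nabla\bw}.
\]
The initial term tends to $\ip{\bu_{0,h}}{\bw(0)}=\ip{\bv_0}{\bw(0)}$, so in the limit we obtain \eqref{wns}. By Theorem~\ref{classical}(a), $\bv$ does not depend on the subsequence, and \eqref{strong} holds for the whole family. With \eqref{close} and Lemma~\ref{bounds}, this proves the theorem.\qed

\section{The relative energy inequality}

From here on we are in the setting of Theorem~\ref{maineuler}, and $\bv$ is the Euler flow. Fix $\phi\in H^3$ with $P\phi=0$, and put
\[
(\psi_\ep,\bw_\ep)=U(t/\ep)\phi,\qquad\Phi_\ep=(\psi_\ep,\bv+\bw_\ep),\qquad\cE_\ep(t)=\tfrac12\|Z(t)-\Phi_\ep(t)\|_2^2 .
\]
The symbols $O(\cdot)$ and $o(1)$ below are uniform in time, but may depend on $\bv$ and $\phi$.

\begin{lem}\label{rei}
For a.e.\ $\tau\in(0,T)$,
\[
\cE_\ep(\tau)\le\cE_\ep(0)-\int_0^\tau(\mathcal R_1+\mathcal R_2+\mathcal R_3)\,dt+O(\ep),
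\]
where
\begin{gather*}
\mathcal R_1=\ip{\vr\bu}{\partial_t\bv}+\ip{\bz\otimes\bz}{\nabla\bv},\\
\mathcal R_2=-\mu\ip{\bS(\nabla\bu)}{\nabla(\bv+\bw_\ep)},\qquad\mathcal R_3=\ip{F}{\nabla\bw_\ep}.
\end{gather*}
\end{lem}

\begin{proof}
Expand $\cE_\ep=\frac12\|Z\|_2^2-\ip{Z}{\Phi_\ep}+\frac12\|\Phi_\ep\|_2^2$. By \eqref{b1}, the first term is at most its initial value. The last term is constant in time: $(0,\bv)$ lies in the range of $P$, $(\psi_\ep,\bw_\ep)$ lies in its kernel, and each has constant norm. Since $\Phi_\ep$ is bounded in $H^3\subset L^\infty$, \eqref{b2} gives $\ip{Z}{\Phi_\ep}=\ip{Y}{\Phi_\ep}+O(\ep)$. Now apply \eqref{id}. Here $\Phi_\ep$ is admissible, $\partial_t\Phi_\ep+\ep^{-1}L\Phi_\ep=(0,\partial_t\bv)$, and $\ip{F}{\nabla\bv}=\ip{\bz\otimes\bz}{\nabla\bv}$.
\end{proof}

\section{The inviscid limit}

\subsection{The dissipative and acoustic terms}

Lemma~\ref{decay}, applied to $\phi$ and its first derivatives, shows that $\|\bw_\ep(t)\|_{W^{1,\infty}}\to0$ for each $t>0$. These norms are at most $C\|\phi\|_{H^3}$, so
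\begin{equation}\label{small}
\int_0^T\|\bw_\ep\|_{W^{1,\infty}}^2\,dt\to0 .
\end{equation}
As $\|F\|_1\le C$, it follows that $\int_0^T|\mathcal R_3|\,dt\to0$. By \eqref{b1} and the Cauchy--Schwarz inequality, $\int_0^T|\mathcal R_2|\,dt=O(\sqrt\mu)\to0$.

\subsection{The convective term}

Let $D=\frac12(\nabla\bv+\nabla\bv^T)$ and $q=\pi-\frac12|\bv|^2$. The function $q$ is admissible because $H^2$ and $H^3$ are algebras. The Euler equation reads $\partial_t\bv=-2D\bv-\nabla q$, and $\ip{\bv}{D\bv}=0$ because $\dv\bv=0$. Since $D\bv$ is bounded and $\|\vr\bu-\bz\|_1\le C\ep$,
\begin{align*}
\mathcal R_1&=\ip{\bz}{D\bz}-2\ip{\bz}{D\bv}-\ip{\vr\bu}{\nabla q}+O(\ep)\\
&=\ip{\bz-\bv}{D(\bz-\bv)}-\ip{\vr\bu}{\nabla q}+O(\ep).
\end{align*}
The time integral of the second term is $O(\ep)$ by \eqref{grad}. For the first, use $|\bz-\bv|^2\le2|\bz-\bv-\bw_\ep|^2+2|\bw_\ep|^2$ to get
\[
|\ip{\bz-\bv}{D(\bz-\bv)}|\le4\|D\|_\infty\,\cE_\ep+2\|D\|_2\|\phi\|_2\|\bw_\ep\|_\infty .
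\]
By \eqref{small}, the last term tends to zero in $L^1(0,T)$.

\subsection{Proof of Theorem \ref{maineuler}}

Let $\Lambda=4\sup_t\|D(t)\|_\infty$, which does not depend on $\phi$. Lemma~\ref{rei} and the estimates above give $\cE_\ep(\tau)\le\cE_\ep(0)+\Lambda\int_0^\tau\cE_\ep\,dt+o(1)$ for a.e.\ $\tau$. By Gronwall's inequality,
\begin{equation}\label{gronwall}
\esssup_{(0,T)}\cE_\ep\le e^{\Lambda T}\cE_\ep(0)+o(1).
\end{equation}

Put $Z_0=(a\vr_0^{(1)},\bu_{0,h})$, so that $\Phi_\ep(0)=PZ_0+\phi$. By \eqref{init}, \eqref{init2} and \eqref{b2}, $\ip{Z(0)}{\zeta}\to\ip{Z_0}{\zeta}$ for all $\zeta\in C_c^\infty(\R^2;\R\times\R^2)$. This extends to all $\zeta\in L^2(\R^2;\R\times\R^2)$, since $\|Z(0)\|_2$ is bounded. By \eqref{init2} we also have $\|Z(0)\|_2\to\|Z_0\|_2$. Expanding the square,
\[
2\cE_\ep(0)\to\|(I-P)Z_0-\phi\|_2^2 .
\]
For a compact set $B\subset\R^2$,
\[
\|\ov\bz-\bv\|_{L^2(B)}\le\sqrt{2\cE_\ep}+|B|^{1/2}\|\bw_\ep\|_\infty .
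\]
Hence \eqref{small} and \eqref{gronwall} yield
\[
\limsup_{\ep\to0}\int_0^T\|\ov\bz-\bv\|_{L^2(B)}^2\,dt\le Te^{\Lambda T}\|(I-P)Z_0-\phi\|_2^2 .
\]
The left side does not involve $\phi$. The right side is arbitrarily small for $\phi=(I-P)\zeta$ with $\zeta\in C_c^\infty$ close to $Z_0$ in $L^2$. So $\ov\bz\to(\bv,0)$ in $L^2(0,T;L^2(B))$, and \eqref{rho} was proved in Lemma~\ref{bounds}.\qed

\section{Conclusion}

Both limits follow from the energy inequality, the identity \eqref{id} and Lemma~\ref{decay}. The lower bound $3/2$ on $\gamma$ and the condition $\delta\to0$ enter only through \eqref{close}, so Theorem~\ref{maineuler} holds for all $\gamma>1$ and any $\delta\le1$. No relation between $\ep$, $\delta$ and $\mu$ is needed. The argument gives no rate of convergence, and none is asserted in the theorems of \cite{CDNS}.

\end{document}
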